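\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\supp}{supp}

\title[Non-differentiability in gas dynamics]{Entropy solutions of gas dynamics need not be directionally differentiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The entropy solution of a convex scalar conservation law always has one-sided directional derivatives, in the sense of distributions, with respect to its initial datum. We show that this fails for one-dimensional gas dynamics. For the $p$-system with any pressure law satisfying $p'<0<p''$, and for the full Euler equations with $1<\gamma\le 5/3$, we construct a piecewise Lipschitz datum of arbitrarily small variation, and a smooth compactly supported direction, for which the difference quotients do not converge even in the sense of distributions. The result holds in both Lagrangian and Eulerian coordinates. As a consequence, tracking functionals with smooth targets can fail to have one-sided derivatives.
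\end{abstract}

\maketitle

\section{Introduction}

In \cite{BJ}, Bouchut and James differentiated the entropy solution of a scalar conservation law with convex flux with respect to its initial datum. A perturbation of the datum changes the values of the solution and also moves its shocks. For this reason the difference quotients
\begin{equation}\label{eq:dq}
\frac{S_T(U+\eps\Phi)-S_TU}{\eps},\qquad \eps\to0^+,
\end{equation}
of the solution operator $S_T$ do not in general converge in $L^1$. They do converge weakly, to a measure. No structural assumption on the solution is needed for this. By the Hopf--Lax formula, a primitive of the perturbed solution is an infimum of affine functions of $\eps$. It is therefore concave in $\eps$ and has one-sided derivatives.

For strictly hyperbolic systems and data of small variation, $S_T$ is Lipschitz in $L^1$ \cite{Br,BB}, so the quotients \eqref{eq:dq} have weak limit points. The sensitivity and adjoint methods used to control flows with shocks presuppose that there is only one. This has been proved when the solution has a simple, nondegenerate wave pattern. Whether it is true for all small data, as in the scalar case, has to our knowledge remained open.

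Here we show that it is false for the two basic examples. These are the $p$-system
\begin{equation}\label{eq:p}
v_t-u_x=0,\qquad u_t+p(v)_x=0,
\end{equation}
where $p$ is any smooth function with $p'<0<p''$, and the Euler equations of an ideal gas
\begin{equation}\label{eq:E}
v_t-u_x=0,\qquad u_t+p_x=0,\qquad E_t+(pu)_x=0,\qquad p=(\gamma-1)\frac{E-u^2/2}{v},
\end{equation}
where $1<\gamma\le5/3$. In Theorem \ref{th:main} we find a piecewise Lipschitz datum $U$ with six jumps, as close to a given constant state as we wish, a direction $\Phi\in C_c^\infty$, and a time $T$, such that \emph{the quotients \eqref{eq:dq} have no limit in the sense of distributions}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.95,yscale=0.65]
\draw[->] (-8.1,-0.7)--(3.6,-0.7) node[right]{$x$};
\draw[thick] (-0.8,-0.7) node[below]{$A$}--(0,0);
\draw[thick] (0.35,-0.7) node[below]{$B_1$}--(0,0);
\draw[thick] (0.9,-0.7) node[below]{$B_2$}--(0,0);
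\draw[thick] (1.46,-0.7) node[below]{$\Sigma$}--(2.76,5.8);
\draw[thick] (0,0)--(-6.1,5.8);
\node at (-1.9,1.2) {$D$};
\draw[thick] (-6.7,-0.7) node[below]{$G_1$}--(-1,5);
\draw[thick] (-7.7,-0.7) node[below]{$G_2$}--(-1,5);
\draw[thick] (-1,5)--(-0.1,5.8);
\draw (-1,5)--(-2.0,5.8) (-1,5)--(-1.75,5.8) (-1,5)--(-1.5,5.8);
\draw[dashed] (0,0)--(2,2)--(-1,5);
\node at (0,0.65) {$P_1$};
\node at (2.4,2) {$P_2$};
\node at (-1,4.35) {$P_3$};
\end{tikzpicture}
\caption{The reference solution for the $p$-system, not to scale. Time runs upward and thick lines are shocks. The perturbation follows the dashed characteristics and is split by the rarefaction fan issuing from $P_3$.}
\label{fig:pattern}
\end{figure}

The mechanism is shown in Figure \ref{fig:pattern}. The perturbation is absorbed by a shock $A$ and displaces it. At $P_1$ this shock is annihilated in a triple collision, and the displacement is released as a packet of mass $\eps$. The packet spreads to a width of order $\sqrt\eps$, ahead of the characteristic through $P_1$. The constant in this width depends on the slope of the unperturbed solution at distance $\sqrt\eps$ from the characteristic, and we let this slope oscillate as $\eps\to0$.

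The width of the packet is invisible in the weak limit, so we convert it into a mass. At $P_2$ the packet is reflected from a shock and changes sign. It then falls back across the reflected characteristic, and the fraction that remains ahead depends on the width. At $P_3$ a rarefaction fan opens exactly on this characteristic and carries the two fractions a fixed distance apart.

\subsection{Literature review.}
For scalar laws, Bressan and Guerra \cite{BG} introduced shift differentials and proved that the flow is generically shift differentiable. Ulbrich \cite{Ul} developed a sensitivity and adjoint calculus for balance laws. Esteve-Yag\"ue and Zuazua \cite{EZ} proved directional differentiability for convex Hamilton--Jacobi equations.

For systems, Bressan and Marson \cite{BM} constructed generalized tangent vectors for piecewise Lipschitz solutions and followed them through interactions of two shocks. Bressan and Lewicka \cite{BL} defined shift differentials of vector valued maps, and Bianchini \cite{Bi} studied this notion for the flow of a system. These are the works closest to ours. They ask for a first-order expansion of a prescribed form in the $L^1$ norm. The failure of such an expansion does not by itself prevent \eqref{eq:dq} from converging weakly.

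Differentiation in the sense of distributions was proposed as a formalism for gas dynamics by Bardos and Pironneau \cite{BP}. Recently Breitkopf and Ulbrich \cite{BU} proved differentiability results for generalized Riemann problems, and tangent vectors were computed numerically in \cite{HZ,DHKM}. Our example shows that some restriction on the solution is unavoidable in every such calculus. Caravenna and Spinolo \cite{CS} showed that another scalar result, Schaeffer's generic regularity theorem, also fails for systems.

The tools we use are classical. The error formula and the local description of the semigroup are due to Bressan \cite{Br}. The spreading of a packet into an $N$-wave goes back to Lax \cite{Lax}, and the approximation of weak waves by the Burgers equation was justified by DiPerna and Majda \cite{DM}. The signs of reflected waves, including the role of $\gamma=5/3$ found by von Neumann, are discussed in \cite{CF}.

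\subsection{Outline}
Section \ref{sec:prelim} contains the error estimates for approximate solutions and the facts about shocks that we need. In Section \ref{sec:main} we state Theorem \ref{th:main}, construct the reference solution, and follow the perturbation along it. Section \ref{sec:cons} treats Eulerian coordinates and tracking functionals.

\section{Entropy solutions and their properties.}\label{sec:prelim}

We write either system as $U_t+F(U)_x=0$. Its characteristic speeds are $\pm c$, and also $0$ for \eqref{eq:E}, where $c^2=-p'(v)$ or $c^2=\gamma p/v$, respectively. Fix a state $U_0$ with $v>0$ and $c>0$. Dividing $x$ and $u$ by $c(U_0)$, and $p$ and $E$ by $c(U_0)^2$, we may assume that $c(U_0)=1$. All states below lie in a small neighborhood of $U_0$.

We call the families with speeds $c$ and $-c$ \emph{forward} and \emph{backward}. Both are genuinely nonlinear. The \emph{strength} of a wave of either family is the value of $c$ behind it minus the value ahead of it. It is positive for shocks and negative for rarefactions. Let $R_\pm(w;U)$ be the point of the forward or backward rarefaction curve through $U$ at which $c=c(U)+w$. Set
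\[
r_\pm(U)=\partial_wR_\pm(0;U),\qquad r_\pm=r_\pm(U_0).
\]
Along these curves the entropy is constant and $\mathrm{d}u=\pm \mathrm{d}p/c$. In particular the $u$-components of $r_\pm$ are $\pm\omega$ for some $\omega>0$. For \eqref{eq:E}, let $r_0$ be an eigenvector for the speed $0$. Both $p$ and $u$ are constant on the line $U_0+\R r_0$. For \eqref{eq:p} we set $r_0=0$.

We recall the following from \cite[Chapters 2, 8 and 9]{Br}; see also \cite{BB}, where different limits at $\pm\infty$ are allowed. Entropy solutions form a semigroup $S_t$ on a domain $\cD$ which contains all $U$ with $\|U-U_0\|_{L^\infty}+\TV U$ sufficiently small. Moreover:
\begin{enumerate}
\item[(S1)] $\|S_tU-S_{t'}U'\|_{L^1}\le L(\|U-U'\|_{L^1}+|t-t'|)$.
\item[(S2)] If $W:[t',t'']\to\cD$ is Lipschitz for the $L^1$ distance, then
\[
\|S_{t''-t'}W(t')-W(t'')\|_{L^1}\le L\int_{t'}^{t''}\liminf_{h\to0^+}\frac{\|S_hW(t)-W(t+h)\|_{L^1}}{h}\dd t .
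\]
\item[(S3)] Let $\hat\lambda$ exceed all wave speeds, let $U\in\cD$, and let $x'<x_0<x''$. Let $U^\sharp$ solve the Riemann problem at $x_0$ with data $U(x_0\pm)$. Let $U^\flat$ solve the linear system with constant matrix $DF(U(x_0))$ and datum $U$. Then
\begin{gather*}
\lim_{h\to0^+}\frac1h\int_{x_0-\hat\lambda h}^{x_0+\hat\lambda h}|S_hU-U^\sharp(h)|\dd x=0,\\
\limsup_{h\to0^+}\frac1h\int_{x'+\hat\lambda h}^{x''-\hat\lambda h}|S_hU-U^\flat(h)|\dd x\le C\,\TV(U;(x',x''))^2 .
\end{gather*}
\end{enumerate}

\subsection{Approximate solutions.}
By a \emph{path} we mean a map $W:[t',t'']\to\cD$, Lipschitz for the $L^1$ distance, with two further properties. It is constant near $x=-\infty$ and near $x=+\infty$. Also, all times but finitely many have a neighborhood in which $W(t,x)$ is Lipschitz in each of the regions separated by finitely many disjoint $C^1$ curves $x=x_j(t)$.

Solve the Riemann problem at each jump of $W(t)$, and let $Q(t)$ be the sum of the squared strengths of the rarefactions that appear. The \emph{cost} of $W$ is
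\[
\cE(W)=|W_t+F(W)_x|\big((t',t'')\times\R\big)+\int_{t'}^{t''}Q(t)\dd t,
\]
where the first term is the mass of a measure. The cost is local: a region in which $W$ is a weak solution with only Lax shocks and contacts contributes nothing.

\begin{lemma}\label{lem:cost}
Every path satisfies $\|S_{t''-t'}W(t')-W(t'')\|_{L^1}\le C\,\cE(W)$.
\end{lemma}

\begin{proof}
We estimate the integrand in (S2) at a nonexceptional time $t$ such that $W$ is differentiable at $(t,x)$ for a.e.\ $x$. Cut $\R$ at the jumps of $W(t)$ and at finitely many other points, so that the variation on each open interval is at most $e$. On each interval, $(U^\flat(h)-W(t))/h$ tends to $-DF(W(t,x_0))W_x$ and $(W(t+h)-W(t))/h$ tends to $W_t$, boundedly and a.e., away from the $\hat\lambda h$-neighborhoods of the endpoints. By (S3), the intervals contribute at most
\[
\int|W_t+DF(W)W_x|\dd x+Ce\TV W(t).
\]
Cut points at which $W(t)$ is continuous contribute nothing.

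Now consider a jump with speed $\sigma$ and Rankine--Hugoniot defect $d=[F(W)]-\sigma[W]$. Let $\Delta_i$ be the jumps across the waves of its Riemann solution. Let $\sigma_i$ be their speeds, where for a rarefaction we take any speed in the fan. Let $Q_0$ be the contribution of this jump to $Q(t)$. By (S3), the jump contributes at most $\sum_i|\sigma_i-\sigma||\Delta_i|+CQ_0$. On the other hand,
\[
d=\sum_i(\sigma_i-\sigma)\Delta_i+O(Q_0).
\]
The directions of the $\Delta_i$ are close to distinct eigenvectors, so they are uniformly linearly independent. Hence the contribution is at most $C(|d|+Q_0)$. It remains to let $e\to0$ and integrate in $t$.
\end{proof}

In particular, a path of zero cost is a trajectory of the semigroup. We perturb such paths in two ways. The first is used for short times, when a packet crosses other waves.

\begin{lemma}\label{lem:linear}
Let $\bar U$ be a path of zero cost on $[t',t'']$, and let $Z(t,x)=z(x\mp t)r_\pm$, where $z$ is piecewise Lipschitz with compact support and small variation. Suppose that $\supp Z(t)$ lies in an open interval on which $\bar U(t)$ has at most three jumps and $\sup|\bar U(t)-U_0|+\TV\bar U(t)\le b$. Then
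\[
\cE(\bar U+Z)\le C(t''-t')(b+\TV z)\TV z .
\]
\end{lemma}

\begin{proof}
Since $Z_t+DF(U_0)Z_x=0$, the residual of $\bar U+Z$ is $(NZ)_x$, where
\[
N=\int_0^1\big(DF(\bar U+sZ)-DF(U_0)\big)\dd s .
\]
On the given interval $\sup|N|+\TV N\le C(b+\TV z)$. This bounds $\TV(NZ)$ as required. The jumps of $\bar U$ produce no rarefactions, and wave strengths are Lipschitz functions of the Riemann data. Hence $Q\le C(\TV z)^2$.
\end{proof}

The second perturbation is used for long times. It is built from entropy solutions of the Burgers equation
\begin{equation}\label{eq:burgers}
w_t+(w^2/2)_\xi=0 .
\end{equation}
Recall that $w=V_\xi$, where $V$ is given by the Hopf--Lax formula
\begin{equation}\label{eq:HL}
V(t,\xi)=\min_y\Big\{V(t',y)+\frac{(\xi-y)^2}{2(t-t')}\Big\}.
\end{equation}

\begin{lemma}\label{lem:simple}
Let $w$ and $\bar w$ solve \eqref{eq:burgers} on $[t',t'']$, with small variation and $|w|,|\bar w|\le b$. Assume that they take the same constant values near $\xi=\pm\infty$, that $\bar w$ is Lipschitz, and that $w(t')$ consists of finitely many affine pieces. Let $U$ be a constant state and $\xi=\pm(x-x_0)-c(U)t$. Then $W=R_\pm(w(t,\xi);U)$ is a path, and
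\[
\cE(W)\le Cb\,\|w(t')-\bar w(t')\|_{L^1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:HL}, there is a finite semialgebraic partition on each piece of which $w$ is affine in $\xi$, with coefficients rational in $t$. Thus $W$ is a path. Where $w$ is Lipschitz, $W$ is a simple wave and solves the system.

At a shock of $w$ with values $w_1>w_2$, the Rankine--Hugoniot defect of $W$ is, up to sign,
\[
\int_{w_2}^{w_1}\Big(s-\frac{w_1+w_2}{2}\Big)\partial_sR_\pm(s;U)\dd s=O(|w_1-w_2|^3).
\]
The jump is compressive, and shock and rarefaction curves have second-order contact. So the rarefactions in its Riemann solution also have strength $O(|w_1-w_2|^3)$. The energy identity for \eqref{eq:burgers} and the $L^1$ contraction now give
\[
\frac1{12}\int_{t'}^{t''}\sum_{\text{shocks}}|w_1-w_2|^3\dd t
=-\frac12\Big[\int(w^2-\bar w^2)\dd\xi\Big]_{t'}^{t''}\le2b\,\|w(t')-\bar w(t')\|_{L^1}.\qedhere
\]
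\end{proof}

\subsection{Reflection of waves.}
We state the next lemma for forward shocks. It holds for backward shocks by the symmetry $(x,u)\mapsto(-x,-u)$.

\begin{lemma}\label{lem:reflect}
Consider a weak forward shock of positive strength and speed $\sigma$, with the state $U^b$ behind it and the state $U^a$ ahead of it.
\begin{enumerate}
\item[(i)] There are $\rho\in(0,1)$, $\nu>0$ and $\kappa\in\R$ such that, with eigenvectors taken at $U^b$,
\begin{equation}\label{eq:linRH}
(DF(U^b)-\sigma)(r_+-\rho r_-+\kappa r_0)=\nu(U^b-U^a).
\end{equation}
\item[(ii)] If the shock is overtaken by a sufficiently weak forward shock, the outgoing backward wave is a rarefaction of nonzero strength. The required weakness is uniform for all shocks close to the given one.
\item[(iii)] For \eqref{eq:E}, if the shock hits a weak contact, it is transmitted as a shock. The reflected wave is a rarefaction of nonzero strength if the entropy is larger on the far side of the contact. It is a shock if the entropy there is smaller.
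\end{enumerate}
\end{lemma}

\begin{proof}
The vector $(DF(U^b)-\sigma)^{-1}(U^b-U^a)$ has a positive $r_+$-component, since $\sigma<c(U^b)$. Normalizing it gives \eqref{eq:linRH} with $\nu>0$. By differentiating the Rankine--Hugoniot relations we see that it is tangent at $U^b$ to the shock curve of $U^a$. Write this curve as $u=u^a+H(p)$, and let $c=c(U^b)$. Tangency means that $(1+\rho)/c=(1-\rho)H'$, that is,
\[
\rho=\frac{cH'-1}{cH'+1}.
\]
We must show that $cH'>1$. For \eqref{eq:p} we have $H=\sqrt{(p-p^a)(v^a-v)}$, and so
\[
cH'=\frac12\Big(\frac c\sigma+\frac\sigma c\Big)>1.
\]
For \eqref{eq:E}, put $q=p/p^a-1>0$ and $\beta=(\gamma+1)/(2\gamma)$. The shock relations are
\[
H=\frac{p^aq}{c(U^a)\sqrt{1+\beta q}},\qquad \frac v{v^a}=\frac{1+(1-\beta)q}{1+\beta q}.
\]
They give $H'>0$ and
\[
(cH')^2=\frac{(1+q)(1+\beta q/2)^2}{(1+\beta q)^2(1+(1-\beta)q)} .
\]
The numerator minus the denominator is $\beta(\frac54\beta-1)q^2+\beta^2(\beta-\frac34)q^3$. This is positive, because $\gamma\le5/3$ means $\beta\ge4/5$. This proves (i).

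Let the overtaking shock have strength $s$, so that the state behind it is $U^b+sr_++o(s)$. The solution of the Riemann problem depends on the data in a $C^1$ way. The state behind the outgoing forward shock is therefore $U^b+sr_++s'r_-+s''r_0+o(s)$, where $s'$ is the strength of the backward wave. This state lies on the shock curve of $U^a$. Hence $s'=-\rho s+o(s)$, locally uniformly in the given shock, and (ii) follows.

For (iii), let $v^*$ be the specific volume on the far side. It exceeds $v^a$ exactly when the entropy there is larger. The shock curve of the far state is $u=u^a+\sqrt{v^*/v^a}\,H(p)$. On the backward wave curve issuing from $U^b$, the velocity decreases with $p$. The two curves therefore meet at a pressure in $(p^a,p^b)$ if $v^*>v^a$, and at a pressure above $p^b$ if $v^*<v^a$.
\end{proof}

The next lemma lets us prescribe the solution behind a shock and find a matching solution ahead of it.

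\begin{lemma}\label{lem:ahead}
Let a weak Lax shock with states $U^b$ behind and $U^a$ ahead travel along a line $\Lambda$ with speed $\sigma$. There are constants $c_1,C_1>0$, depending on the shock, with the following property. Let $t\mapsto U^b(t)$ be $\lambda$-Lipschitz, with $|U^b(t)-U^b|\le c_1$. Then on the strip of width $c_1/\lambda$ ahead of $\Lambda$ there is a $C_1\lambda$-Lipschitz solution whose trace forms with $U^b(t)$ a Lax shock of speed $\sigma$.

If $U^b(t)=U^b$ for $t\ge t_*$, this solution equals $U^a$ in the sector between the half-line $\Lambda\cap\{t\ge t_*\}$ and the straight characteristic of the opposite family that arrives at $\Lambda$ at time $t_*$.
\end{lemma}

\begin{proof}
Since $|\sigma|>c(U^a)$, the map $F_\sigma(U)=F(U)-\sigma U$ is invertible near $U^a$. The trace $F_\sigma^{-1}(F_\sigma(U^b(t)))$ satisfies the Rankine--Hugoniot relations. The Lax inequalities persist if $c_1$ is small.

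In the variable $x'=x-\sigma t$ the system reads $U_{x'}+DF_\sigma(U)^{-1}U_t=0$. This is strictly hyperbolic with $x'$ as the evolution variable. For $C^1$ data of small oscillation and derivative at most $C\lambda$, the classical Cauchy theory gives a solution with derivative $O(\lambda)$ on an interval of length comparable to $1/\lambda$; see \cite[Section 4.2]{Ho}. Lipschitz data are handled by mollification. The last claim is uniqueness in the domain of determinacy of the half-line.
\end{proof}

\section{Non-existence of directional derivatives.}\label{sec:main}

\begin{theorem}\label{th:main}
Consider \eqref{eq:p} with $p'<0<p''$, or \eqref{eq:E} with $1<\gamma\le5/3$. For every state $U_0$ and every $e_0>0$ there exist a piecewise Lipschitz function $U$ with six jumps and
\[
\|U-U_0\|_{L^\infty}+\TV U<e_0,
\]
a smooth compactly supported direction $\Phi$, a time $T>0$, and a function $\chi\in C_c^\infty(\R)$ with the following property. If $u^\eps$ is the velocity of $S_T(U+\eps\Phi)$ and $J(\eps)=\int\chi u^\eps\dd x$, then
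\[
\liminf_{\eps\to0^+}\frac{J(\eps)-J(0)}{\eps}<\limsup_{\eps\to0^+}\frac{J(\eps)-J(0)}{\eps}.
\]
\end{theorem}

We prepare the proof by constructing the unperturbed solution and making three computations for the Burgers equation. It is convenient to start the evolution at a negative time $-t_0$.

\subsection{The reference solution.}
We choose the parameters in the following order.

First fix a weak forward shock $\Sigma$ with $U_0$ behind it, a state $U^+$ ahead of it, and speed $\sigma<1$. It will travel along the line $x=1+\sigma(t-1)$. Let $\rho,\nu,\kappa$ be given by Lemma \ref{lem:reflect}(i), and put
\[
\theta=\frac{1-\sigma}{1+\sigma},\qquad M=\frac{2}{\rho\theta}.
\]
Since the shock is weak, we may assume that $M\ge10$. Next fix a small $\alpha\in(0,\frac12]$, depending on $\Sigma$. Last we choose a small $\eta>0$.

\emph{From now on $C$, $K$ and the constants in $O(\cdot)$ may depend on $\Sigma$ and $\alpha$, but not on $\eta$ or $\eps$.} We write $O_\eta(\cdot)$ when dependence on $\eta$ is allowed. The symbol $o(\eps)$ refers to $\eps\to0$ with $\eta$ fixed.

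Let $d_k=2^{-k^2}\eta$ for $k\ge1$. Let $g$ be the continuous function which vanishes outside $(0,\eta)$, is affine on $[d_1,\eta]$, and has slope $\alpha$ on $(d_{k+1},d_k)$ for even $k$ and slope $0$ there for odd $k$. Thus $g\ge0$ and $|g'|\le\alpha$. Put $\eps_k=d_kd_{k+1}$. Since $d_{k+1}\ll\sqrt{\eps_k}\ll d_k$, we have, locally uniformly in $\xi$,
\begin{equation}\label{eq:blowup}
\frac{g(\sqrt{\eps_k}\,\xi)}{\sqrt{\eps_k}}\to a\max(\xi,0),\qquad
a=\begin{cases}\alpha&\text{along even }k,\\ 0&\text{along odd }k.\end{cases}
\end{equation}
Let $\bar w$ be the Lipschitz solution of \eqref{eq:burgers} for $|t|\le\frac32$ with $\bar w(0)=g$. It vanishes for $\xi\le0$, and there we extend it by zero to all times.

\begin{proposition}\label{prop:base}
If $\alpha$ and then $\eta$ are small enough, there is a path $\bar U$ of zero cost on an interval $[-t_0,T]$, with six jumps at time $-t_0$, that has the following properties.
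\begin{enumerate}
\item[(a)] For $t<0$ there is a forward shock $A$ on a line $x=\sigma_At$, with constant states $U_L$ behind and $U_A$ ahead, and strength $\delta\in(0,C\eta]$. We have $\bar U=U_L$ for $-1<x<\sigma_At$. On $\sigma_At<x<0$ the solution is Lipschitz, and it equals $U_A$ for $x\le c(U_A)t$.
\item[(b)] For $t\ge0$ we have $\bar U=R_+(\bar w(t,x-t);U_0)$ between $x=0$ and $\Sigma$. To the right of $\Sigma$ the solution is Lipschitz, has Lipschitz constant and variation $O(\alpha)$, and equals $U^+$ for $t\ge1$.
\item[(c)] To the left of $\Sigma$ we have $\sup|\bar U(t)-U_0|+\TV\bar U(t)\le C\eta$.
\item[(d)] The backward-family characteristic $x=Y(t)$ with $Y(1)=1$ reaches $x=-M$ at a time $t_3=M+2+O(\eta)$, and $T=t_3+\frac14$. For $1<t<t_3$ it runs through constant states and crosses at most two jumps. Two jumps meet at its endpoint. All these jumps are contacts or forward shocks.
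\item[(e)] There are a state $U_F$ and $\mu\in(0,C\eta]$ such that, for $t_3<t\le T$ and $-M-\frac34<x<-M$,
\begin{equation}\label{eq:fan}
\bar U=R_-(f(t,\xi);U_F),\qquad f(t,\xi)=\max\Big\{-\mu,\min\Big\{\frac{\xi}{t-t_3},0\Big\}\Big\},
\end{equation}
where $\xi=-M-x-c(U_F)(t-t_3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In coordinates $(t,x)$, let $P_1=(0,0)$, $P_2=(1,1)$ and $P_3=(t_3,-M)$.

\emph{The collision at $P_1$.} Choose a backward shock $B_2$ with left state $U_B$ and right state $U_0$, and a backward shock $B_1$ of strength $\eta$ with left state $U_A$ and right state $U_B$. If $B_2$ is weak enough, Lemma \ref{lem:reflect}(ii) shows that the forward wave in the Riemann problem $(U_A,U_0)$ has negative strength. By Glimm's interaction estimate this strength is $O(\eta^2)$.

Let $U_L$ be the state behind a forward shock $A$ of strength $\delta$ running into $U_A$. The strength of the forward wave in the Riemann problem $(U_L,U_0)$ has derivative $1+O(\eta)$ with respect to $\delta\in[0,\eta]$. It therefore vanishes for some $\delta\in(0,C\eta^2]$, which we fix. We let $A$, $B_1$ and $B_2$ travel along straight lines into $P_1$. Only a backward shock $D$ emerges, together with a contact on $x=0$ in the case of \eqref{eq:E}.

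\emph{The Lipschitz waves.} Define $\bar U$ by the formula in (b) between $x=0$ and $\Sigma$ for $t\ge0$, and between $B_2$ and $\Sigma$ for small $t<0$. Its trace on $\Sigma$ is $O(\alpha)$-Lipschitz and equals $U_0$ for $t\notin(0,1)$. Apply Lemma \ref{lem:ahead} to $\Sigma$, with $\alpha$ so small that the strip has width at least $5$. For $t\ge-1$ the resulting solution equals $U^+$ at distances greater than $4$ from $\Sigma$, so it extends by $U^+$. This gives (b).

Next take the trace on $B_2$ for small negative times, extend it by constants, and apply Lemma \ref{lem:ahead} to $B_2$. This defines $\bar U$ between $B_1$ and $B_2$ near $P_1$. The trace of this solution on $B_1$ is Lipschitz and tends to $U_B$ at $P_1$. Extend it in the same way and apply the lemma to $B_1$. The solution so obtained equals $U_A$ for $x\le c(U_A)t$, $t<0$. Since $\sigma_A>c(U_A)$, the shock $A$ lies in that region, and we put $\bar U=U_L$ behind it. We choose $t_0>0$, depending on $\eta$, so small that these Lipschitz pieces exist for $t\ge-t_0$ and have variation at most $\eta$. This gives (a).

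\emph{The collision at $P_3$ for \eqref{eq:p}.} By Glimm's estimate, weak shocks of opposite families remain shocks after crossing. Let $G_1$ be a forward shock of strength $\eta$ running into $U_L$, and let $G_2$ be a forward shock behind it. Both cross $D$. If $G_2$ is weak enough, Lemma \ref{lem:reflect}(ii) shows that their subsequent collision emits a backward rarefaction.

All states and speeds are independent of the positions of $G_1$ and $G_2$. We may therefore draw these two shocks backward in time from $P_3$, where $t_3=M+2$. They cross $D$ at times $M+1+O(\eta)$, with $G_1$ crossing first, and they separate further as $t$ decreases.

\emph{The collision at $P_3$ for \eqref{eq:E}.} Place a contact on $x=-M$, with $U_L$ on its right and with entropy lower by $\eta$ on its left. It is hit by $D$ at time $M+O(\eta)$. By Lemma \ref{lem:reflect}(iii), the transmitted and the reflected wave are shocks. The reflected shock crosses $Y$ once, and it does not reach $x=0$ before time $M+3$. This determines $Y$ and $t_3$. Shocks of strength $O(\eta)$ change the entropy by $O(\eta^3)$, so the entropy is still larger on the right of the contact.

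Now send in from the left a forward shock of strength $\eta$, positioned so that it reaches the contact at time $t_3$. On its way it crosses the transmitted shock, leaving a contact at $x=-M-1+O(\eta)$. By Lemma \ref{lem:reflect}(iii), it is reflected at $P_3$ as a backward rarefaction.

In both cases no other interactions occur before time $T$. All jumps are Lax shocks or contacts, and (c)--(e) hold.
\end{proof}

\subsection{Three computations for the Burgers equation.}
In the rest of this section $\eps=\eps_k$, where $k\to\infty$ through integers of one parity, and $a$ is the corresponding value in \eqref{eq:blowup}. Set
\[
\ell=\frac\eps\delta,\qquad X=\sqrt{2(1+a)\eps}<2\sqrt\eps,\qquad z(\xi)=\frac{\xi}{1+a}\,\mathbf 1_{(0,X)}(\xi).
\]
The first lemma shows how the width of the packet depends on $a$.

\begin{lemma}\label{lem:leg1}
Let $w$ solve \eqref{eq:burgers} with $w(0)=\delta$ on $(0,\ell)$ and $w(0)=g$ elsewhere. For small $\eps$ and $0\le t\le1$ we have $w=\bar w$ outside $[0,3\sqrt\eps]$. If $t_1=t_1(\eps)\le1$ tends to $1$, then $w(t_1)=O(\sqrt\eps)$ on that interval, and
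\[
\|w(t_1)-\bar w(t_1)-z\|_{L^1}=o(\eps).
\]
\end{lemma}

\begin{proof}
Let $V$ and $\bar V$ be the primitives that vanish at $-\infty$. Both are nonnegative and vanish for $\xi\le0$. For $y\ge\ell$ the difference $V(0,y)-\bar V(0,y)$ is a constant, equal to $\eps+o(\eps)$ and at most $\eps$.

Let $\xi\ge3\sqrt\eps$. In \eqref{eq:HL}, a point $y\le\ell$ gives a value at least $(\xi-\ell)^2/2$, while $y=\xi$ gives at most $\eps+\xi^2/4$. Since $\ell=o(\sqrt\eps)$, the second value is smaller. So the minimizers lie in $y>\ell$. The function minimized for $\bar V$ is strictly convex, and therefore has the same minimizer. This proves that $w=\bar w$ there. The bound on $w$ follows from $0\le w\le\xi/t$ for $\xi\ge0$.

Now treat the ranges $y\le\ell$ and $y\ge\ell$ separately and use \eqref{eq:blowup}. Locally uniformly in $\xi\ge0$, we get
\[
\frac{\bar V(t_1,\sqrt\eps\,\xi)}{\eps}\to\frac{a\xi^2}{2(1+a)},\qquad
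\frac{V(t_1,\sqrt\eps\,\xi)}{\eps}\to\min\Big\{\frac{\xi^2}2,\ 1+\frac{a\xi^2}{2(1+a)}\Big\}.
\]
These functions are uniformly semiconcave, so their derivatives converge in $L^1_{\rm loc}$. The difference of the limits is $\min\{\xi^2/(2(1+a)),1\}$, whose derivative is the rescaling of $z$.
\end{proof}

The reflected packet will be described by the solution $\zeta(\tau,\xi)$ of \eqref{eq:burgers} with
\[
\zeta(0,\xi)=-\rho\,z(\theta\xi).
\]
The function $\zeta(\tau,\sqrt\eps\,\xi)/\sqrt\eps$ does not depend on $\eps$. Hence there is $K$ such that, for $\tau,\tau'\in[0,M+3]$,
\begin{equation}\label{eq:zeta}
\supp\zeta(\tau)\subset(-K\sqrt\eps,K\sqrt\eps),\quad \TV\zeta(\tau)\le K\sqrt\eps,\quad\|\zeta(\tau)-\zeta(\tau')\|_{L^1}\le K\eps|\tau-\tau'|.
\end{equation}
The total mass of $\zeta$ is $-\rho\eps/\theta$ for both values of $a$. The mass ahead of the characteristic $\xi=0$, however, depends on $a$.

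\begin{lemma}\label{lem:leg2}
For $\tau\ge M$ we have $\displaystyle\int_0^\infty\zeta(\tau,\xi)\dd\xi=-\frac{(1+a)\eps}{\theta^2\tau}$.
\end{lemma}

\begin{proof}
The primitive $V(0,y)$ of $\zeta(0)$ is $0$ for $y\le0$. It is $-\rho\theta y^2/(2(1+a))$ on $[0,X/\theta]$, and $-\rho\eps/\theta$ for $y\ge X/\theta$. Since $\tau\ge(1+a)/(\rho\theta)$, the minimum of $V(0,y)+y^2/(2\tau)$ is attained at $y=X/\theta$. Therefore
\[
V(\tau,+\infty)-V(\tau,0)=-\frac{X^2}{2\theta^2\tau}.\qedhere
\]
\end{proof}

Finally we show that the fan $f$ in \eqref{eq:fan} separates this mass from the rest. Let
\[
t_4=t_3+3K\sqrt\eps,\qquad \zeta_*=\zeta(t_3-1).
\]

\begin{lemma}\label{lem:split}
Let $w$ solve \eqref{eq:burgers} on $[t_4,T]$ with $w(t_4)=f(t_4)+\zeta_*$. For small $\eps$ and all $\xi_0\in[-\mu/6,-\mu/12]$,
\[
\int_{\xi_0}^\infty(w-f)(T,\xi)\dd\xi=\int_0^\infty\zeta_*\dd\xi+O(\eta\eps).
\]
\end{lemma}

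\begin{proof}
Let $V$ and $\bar V$ be the primitives of $w$ and $f$ that vanish at $+\infty$. The function minimized in \eqref{eq:HL} for $V(T,\xi_0)$ has derivative
\[
w(t_4,y)+\frac{y-\xi_0}{T-t_4}.
\]
As $T-t_4\to\frac14$, for small $\eps$ this is at least $\mu/4-K\sqrt\eps>0$ when $y>0$. It is at most $-\mu/4+K\sqrt\eps<0$ when $y<-3K\mu\sqrt\eps$. So the minimum is attained in $I=[-3K\mu\sqrt\eps,0]$, and the same holds for $\bar V$. For $y\in I$, \eqref{eq:zeta} gives
\[
(\bar V-V)(t_4,y)=\int_y^\infty\zeta_*\dd\xi=\int_0^\infty\zeta_*\dd\xi+O(\mu\eps).
\]
The two minima therefore differ by this amount.
\end{proof}

\subsection{Propagation of the perturbation.}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $U=\bar U(-t_0)$. By Proposition \ref{prop:base}, it satisfies the smallness condition if $\Sigma$ is weak and $\alpha,\eta$ are small. By Lemma \ref{lem:cost}, $\bar U$ is the entropy solution with this datum.

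Put $c_L=c(U_L)$, so that $c_L>\sigma_A$, and $r_L=r_+(U_L)$. Choose $\varphi\in C_c^\infty(\R)$ with $\varphi\ge0$ and $\int\varphi=1$. We take its support just to the left of $A$ at time $-t_0$, so close that the lines of speed $c_L$ issuing from it meet $A$ before time $-t_0/2$. Let
\[
\Phi=\varphi\,r_L,\qquad U^\eps(t)=S_{t+t_0}(U+\eps\Phi).
\]

We write $W\approx W'$ if $\|W-W'\|_{L^1}\le C\eta\eps+o(\eps)$. Suppose that a path $W$ on $[t',t'']$ has cost at most $C\eta\eps+o(\eps)$. Then, by (S1) and Lemma \ref{lem:cost},
\[
U^\eps(t')\approx W(t')\quad\text{implies}\quad U^\eps(t'')\approx W(t'').
\]
We use this implication a bounded number of times.

\smallskip
\emph{Step 1. The perturbation displaces $A$.}
Let $\varphi(t,x)=\varphi(x-c_L(t+t_0))$ and
\[
s(t)=\ell\int_{\sigma_At}^\infty\varphi(t,x)\dd x,\qquad\text{so that}\qquad\delta\dot s=\eps(c_L-\sigma_A)\varphi(t,\sigma_At).
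\]
The function $s$ increases from $0$ to $\ell$ on $[-t_0,-t_0/2]$. For $-t_0\le t\le-2\ell$, let
\[
W=U_L+\eps\varphi(t,x)r_L\quad\text{for }-1<x<\sigma_At+s(t),\qquad W=\bar U\quad\text{elsewhere}.
\]
Then $W(-t_0)=U^\eps(-t_0)$. Away from the displaced shock the residual is $O_\eta(\eps^2)$, and also $Q=O_\eta(\eps^2)$. While the state ahead of the displaced shock is $U_A$, its defect is, up to sign,
\[
\eps\varphi(t,\sigma_At)(c_L-\sigma_A)r_L-\dot s\,(U_L-U_A)+O_\eta(\eps^2)=O(\delta^2)\dot s+O_\eta(\eps^2).
\]
Here we used $U_L-U_A=\delta r_L+O(\delta^2)$. By (a), the state ahead differs from $U_A$ only when $|t|=O_\eta(\ell)$, and then by $O_\eta(\ell)$. Therefore
\[
\cE(W)\le C\delta^2\ell+O_\eta(\eps^2)\le C\eta\eps+o(\eps).
\]

\smallskip
\emph{Step 2. The packet is released at $P_1$.}
Let $Z(t,x)=\delta\,\mathbf 1_{(0,\ell)}(x-t)\,r_+$. Since $\sigma_A=1+O(\eta)$ and $U_L-U_A=\delta r_++O(\eta\delta)$, Step 1 gives $U^\eps\approx\bar U+Z$ at time $-2\ell$. By (c) and Lemma \ref{lem:linear}, the cost of $\bar U+Z$ on $[-2\ell,0]$ is at most $C\ell\eta\delta=C\eta\eps$.

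Let $w$ be as in Lemma \ref{lem:leg1}, and let $t_1=1-4\sqrt\eps/(1-\sigma)$. On $[0,t_1]$ define $W$ by replacing $\bar w$ with $w$ in (b). This changes $\bar U$ only where $0\le x-t\le3\sqrt\eps$, which is to the left of $\Sigma$. We have $W(0)\approx\bar U(0)+Z(0)$. By Lemma \ref{lem:simple}, $\cE(W)\le C\eta\eps$. Lemma \ref{lem:leg1} now yields
\[
U^\eps(t_1)\approx\bar U(t_1)+z(x-t_1)\,r_+ .
\]

\smallskip
\emph{Step 3. The packet is reflected at $P_2$.}
We now let
\begin{gather*}
Z(t,x)=z(x-t)\,r_+-\rho\,z\big(\theta(2-t-x)\big)\,r_-+\kappa\,z\Big(\frac{1-\sigma}{\sigma}(1-x)\Big)r_0,\\
s(t)=\nu\int_{t_1}^tz\big((1-\sigma)(1-t')\big)\dd t' .
\end{gather*}
Then $Z_t+DF(U_0)Z_x=0$ and $0\le s\le C\eps$. On $\Sigma$ all three arguments of $z$ equal $(1-\sigma)(1-t)$. Hence \eqref{eq:linRH} gives
\begin{equation}\label{eq:onSigma}
(DF(U_0)-\sigma)Z=\dot s\,(U_0-U^+)\qquad\text{on }\Sigma .
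\end{equation}
Let $W=R_+(\bar w(t,x-t);U_0)+Z$ for $0<x<1+\sigma(t-1)+s(t)$, and $W=\bar U$ elsewhere. We use this path on $[t_1,t_2]$, where
\[
t_2=1+\Big(K+\frac{4}{1-\sigma}\Big)\sqrt\eps .
\]
At time $t_1$ the last two terms of $Z$ vanish to the left of $\Sigma$, so $U^\eps(t_1)\approx W(t_1)$.

All changes take place within distance $O(\sqrt\eps)$ of $P_2$. There the states on the two sides of the shock are $U_0+O(\sqrt\eps)$ and $U^++O(\sqrt\eps)$, with variation $O(\sqrt\eps)$. As in Lemma \ref{lem:linear}, the residual away from the shock is $O(\eps)$ per unit time, and $Q=O(\eps)$.

Moving the shock by $s$ changes the traces of the Lipschitz pieces by $O(\eps)$. It changes the trace of $Z$ by $O(\eps)$ as well, except on a set of times of measure $O(\eps)$, where the jump of $z$ causes a change $O(\sqrt\eps)$. Outside this set, the defect of the shock is $O(\eps)$, because its linear part cancels by \eqref{eq:onSigma}. Since $t_2-t_1=O(\sqrt\eps)$, we obtain $\cE(W)=O(\eps^{3/2})$.

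For $t\ge t_2$, let $\widetilde U$ be obtained from $\bar U$ by displacing $\Sigma$ by $s(t_2)$ and adding the $r_0$-term of $Z$. That term is stationary and does not change $p$ or $u$. So $\widetilde U$ has zero cost, and $\widetilde U=\bar U$ for $x<Y(t_2)+K\sqrt\eps$. Using \eqref{eq:zeta}, we have shown that
\[
U^\eps(t_2)\approx\widetilde U(t_2)+\zeta(t_2-1,Y(t_2)-x)\,r_- .
\]

\smallskip
\emph{Step 4. The packet travels through $P_3$.}
Let $t_*$ be either $t_3$ or one of the times at which $Y$ crosses a jump. We call $|t-t_*|\le3K\sqrt\eps$ a window. By (d), the jumps in question move relative to $Y$ with speed at least $\frac12$. So, for $t\in[t_2,t_3]$ outside the windows, $\widetilde U$ is constant on $|x-Y(t)|<K\sqrt\eps$. On this set we replace it by
\[
R_-\big(\zeta(t-1,Y(t)-x);\bar U(t,Y(t))\big).
\]
By Lemma \ref{lem:simple} with $\bar w=0$, this costs $O(\eps^{3/2})$. In a window we use instead
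\[
\widetilde U+\zeta\big(t_*-1,\,Y(t_*)-(t-t_*)-x\big)\,r_- .
\]
By (c), \eqref{eq:zeta} and Lemma \ref{lem:linear}, this costs at most $C\eta\eps+o(\eps)$.

When we pass from one formula to the other, the positions of the packet differ by $O(\eta\sqrt\eps)$, the eigenvectors by $O(\eta)$, and the time arguments of $\zeta$ by $O(\sqrt\eps)$. By \eqref{eq:zeta}, the two formulas then agree in the sense of $\approx$. At the end of the last window we obtain
\[
U^\eps(t_4)\approx\widetilde U(t_4)+\zeta_*(\xi)\,r_-,
\]
with $\xi$ as in (e). The packet now lies in $x<-M$.

\smallskip
\emph{Step 5. The fan splits the packet.}
Let $w$ be as in Lemma \ref{lem:split}. On $[t_4,T]$, define $W$ from $\widetilde U$ by replacing $f$ with $w$ in \eqref{eq:fan}. The support of $w-f$ spreads in $\xi$ at speed $O(\eta)$. It therefore stays inside the region described in (e), and inside $|\xi|<\frac18$. We have $W(t_4)\approx U^\eps(t_4)$, and $\cE(W)\le C\eta\eps$ by Lemma \ref{lem:simple}. Hence $U^\eps(T)\approx W(T)$. On $-\frac18<\xi<\frac14$, the velocity of $W(T)-\bar U(T)$ is
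\[
(-\omega+O(\eta))(w-f)(T),\qquad\text{where}\quad\|(w-f)(T)\|_{L^1}\le C\eps .
\]

Choose a smooth $\chi$ with values in $[0,1]$ as follows, viewing it as a function of $\xi$ at time $T$. It vanishes for $\xi\le-\mu/6$, increases to $1$ on $[-\mu/6,-\mu/12]$, equals $1$ on $[-\mu/12,\frac18]$, and vanishes for $\xi\ge\frac14$. It does not depend on $\eps$ or $a$. We average Lemma \ref{lem:split} over $\xi_0$ with the probability density $\chi'$, and then apply Lemma \ref{lem:leg2} with $\tau=t_3-1\ge M$. The result is
\begin{equation}\label{eq:final}
\frac{J(\eps_k)-J(0)}{\eps_k}=\frac{\omega(1+a)}{\theta^2(t_3-1)}+O(\eta)+o(1).
\end{equation}
Here $a=\alpha$ for even $k$ and $a=0$ for odd $k$. The upper and lower limits of the left side therefore differ by at least
\[
\frac{\omega\alpha}{\theta^2(M+2)}-C\eta .
\]
Since $C$ does not depend on $\eta$, this is positive for small $\eta$. A translation of time by $t_0$ completes the proof.
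\end{proof}

\section{Consequences.}\label{sec:cons}

The change to Eulerian coordinates depends on the solution, so it does not preserve straight lines of initial data. The margin in \eqref{eq:final} is enough to absorb this.

\begin{proposition}\label{prop:euler}
Theorem \ref{th:main} also holds for the Eulerian forms of \eqref{eq:p} and \eqref{eq:E}. In that case the datum is perturbed additively in the conserved variables, and $u^\eps$ is replaced in $J$ by the momentum density $\varrho^\eps(u^\eps-u_0)$, where $\varrho=1/v$ and $u_0$ is the velocity of $U_0$.
\end{proposition}

\begin{proof}
Away from vacuum, the change of coordinates is a bijection between entropy weak solutions of the two forms \cite{Wa}. For systems with a strictly convex entropy, entropy weak solutions with values in the domain of the semigroup are its trajectories \cite{BG2}. Hence the two semigroups correspond.

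Let $\Theta$ map Lagrangian states to Eulerian conserved variables. Let $\bar y(t,x)$ be the position of the particle $x$ in the reference solution. At the point $\bar y(-t_0,x)$ we prescribe the Eulerian datum
\[
\Theta(U(x))+\eps\,D\Theta(U_L)\Phi(x).
\]
The direction is smooth, since $\bar y(-t_0,\cdot)$ is affine near $\supp\Phi$. We label the particles to the right of $\supp\Phi$ as in the reference solution. Up to $O_\eta(\eps^2)$, the Lagrangian datum is then $U+\eps\Phi$ composed with a map which moves points by $O(\eps)$ and is the identity to the right of $\supp\Phi$. By (c), this datum is $\approx U+\eps\Phi$. So \eqref{eq:final} holds for it too.

By (S1), the particle positions at time $T$ satisfy
\[
|y^\eps-\bar y|\le\|v^\eps-\bar v\|_{L^1}\le C\eps.
\]
Choose a smooth $\tilde\chi$ of variation $2$ such that $\chi=\tilde\chi(\bar y(T,\cdot))$ has the shape required in Step 5. This $\chi$ is Lipschitz, which is all that step uses. Writing $y$ for the Eulerian variable, we have
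\[
\int\tilde\chi\,\varrho^\eps(u^\eps-u_0)\dd y=\int\tilde\chi(y^\eps)(u^\eps-u_0)\dd x=\int\chi\,(u^\eps-u_0)\dd x+O(\eta\eps)+o(\eps).
\]
Indeed, $\tilde\chi(y^\eps)-\chi$ is $O(\eps)$ in $L^1$ and $O_\eta(\eps)$ in $L^\infty$. On its support $\bar u-u_0=O(\eta)$, while $\|u^\eps-\bar u\|_{L^1}=O(\eps)$. The conclusion follows from \eqref{eq:final}.
\end{proof}

\begin{remark}
Let $I$ be a bounded interval containing $\supp\chi$. For a target velocity $u_d$, consider the tracking functional
\[
J_{u_d}(\eps)=\frac12\int_I|u^\eps-u_d|^2\dd x.
\]
The difference $J_{u_d}-J_{u_d+\chi}$ equals $J$ up to a constant. So for every smooth $u_d$, at least one of these two functionals has no right derivative at $\eps=0$.
\end{remark}

\begin{remark}
The function $J$ is Lipschitz, and hence differentiable at almost every $\eps$. The failure at $\eps=0$ is a nongeneric event, which relies on the exact coincidences at $P_1$ and $P_3$. It also relies on the fact that $g$ has no right derivative at $0$. We do not know whether one-sided weak derivatives always exist for piecewise $C^1$ data. The restriction $\gamma\le5/3$ enters only through Lemma \ref{lem:reflect}(i) and (ii).
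\end{remark}

\end{document}
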